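# Takai duality in one step for nonassociative crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouwknegt, Hannabuss and Mathai proved a Takai duality for actions of an abelian group $G$ on a C\*-algebra $B$ whose obstruction is a tricharacter $\phi$. We prove a C\*-algebraic form of it for every second countable locally compact group and every Borel 3-cocycle. We then determine exactly when the second crossed product is unnecessary, that is, when the left multiplications of the first, nonassociative, crossed product already generate $\mathcal K(L^2G)\otimes B$. This happens for every nontrivial alternating tricharacter on $\mathbb R^3$. We deduce a nonassociative Connes–Thom isomorphism, whose degree shift is the dimension of the radical of $\phi$.

## 1. Introduction

Let $G$ be a second countable locally compact group, with left Haar measure $dx$ and modular function $\Delta$. Let $\phi:G^3\to\mathbb T$ be a normalized Borel 3-cocycle:
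$$\phi(x,y,z)\,\phi(x,yz,t)\,\phi(y,z,t)=\phi(xy,z,t)\,\phi(x,y,zt).\tag{1}$$
Let $B\ne0$ be a separable C\*-algebra. We write $\mathcal M$ for multiplier algebras. Suppose that $\beta:G\to\operatorname{Aut}B$ and $v:G^2\to U\mathcal M(B)$ are normalized maps, Borel for the point-norm and strict topologies, such that
$$\beta_x\beta_y=\operatorname{Ad}v(x,y)\circ\beta_{xy},\qquad v(x,y)v(xy,z)=\phi(x,y,z)\,\beta_x(v(y,z))\,v(x,yz).\tag{2}$$
For continuous $\phi$, an example is $B=C_0(G)$ with right translation and $v(x,y)=\bar\phi(\cdot,x,y)$.

The *nonassociative crossed product* is $A=L^1(G,B)$ with product
$$(f\star g)(w)=\int f(x)\,\beta_x(g(x^{-1}w))\,v(x,x^{-1}w)\,dx .$$

### Previous results

- For $\phi=1$, duality is due to Takai [T], Imai–Takai [IT] and Quigg [Q].
- For abelian $G$ and a tricharacter $\phi$, Bouwknegt, Hannabuss and Mathai identify $A\rtimes\hat G$ with a nonassociative algebra of $B$-valued twisted kernels and compute the bidual action ([BHM1, Theorem 9.2], [BHM2, Theorem 7.1]).
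- For abelian Lie groups and antisymmetric tricharacters, Hannabuss and Mathai [HM, §4] modify the second crossed product so that it becomes $\mathcal K(L^2G)\otimes B$.
- Arano, Kitamura and Kubota [AKK] develop Takai-type duality and KK-theory for rigid C\*-tensor categories with countably many objects. Their setting includes 3-cocycles on discrete groups, but not on $\mathbb R^n$.

The nonassociative Connes–Thom isomorphism is left open in [BHM2, §§8–9]. As noted there, the K-group they consider does not reduce to ordinary K-theory when $\phi=1$.

These dualities all use the dual symmetry. Our main theorem says when it can be dispensed with.

### Results

Let $\mathcal H=L^2(G)\otimes B$, a Hilbert $B$-module. Identify $g\in A$ with the function $z\mapsto\beta_z^{-1}(g(z))$. Then $g\mapsto f\star g$ defines an adjointable operator $L(f)$ on $\mathcal H$. Put
$$E=C^*\big(L(f):f\in A\big).$$
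For $\phi=1$ this is the reduced twisted crossed product $B\rtimes_rG$.

Call a closed subgroup $R$ *admissible* if $\phi(x,y,r)=1$ for all $x,y\in G$ and $r\in R$. The trivial subgroup is always admissible. On an admissible subgroup, $(\beta,v)$ is an ordinary twisted action. Write $M(h)$ for multiplication by a function $h$, and put
$$\mathcal K_R=\overline{\operatorname{span}}\,\{L(f)M(h):f\in A,\ h\in C_0(G/R)\}.$$
The space $\mathcal K_{\{e\}}$ is the second crossed product.

**Theorem A (duality in two steps).** *If $R$ is admissible, then $\mathcal K_R$ is a C\*-algebra acting nondegenerately on $\mathcal H$, we have $E\subset\mathcal M(\mathcal K_R)$, and*
$$\mathcal K_R\cong\mathcal K(L^2(G/R))\otimes(B\rtimes_rR).$$
*Moreover $\mathcal K_{\{e\}}=\mathcal K(L^2G)\otimes B$, and the bidual action, defined in §2, is exterior equivalent to $(\mathrm{id}\otimes\beta,1\otimes v)$.*

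The *radical* of $\phi$ is the closed subgroup
$$\operatorname{Rad}\phi=\{t:\phi(x,y,zt)=\phi(x,y,z)\text{ for a.e. }(x,y,z)\}.$$
By (1), if $R$ is admissible then $\phi(x,y,z)$ depends on $z$ only through $zR$, so $R\subset\operatorname{Rad}\phi$. If $\phi$ is continuous, then $\operatorname{Rad}\phi$ is itself admissible, as one sees by taking $z=e$.

Put $C_t(w,z)=\phi(wz^{-1},z,t)$. For compact $V\subset G$, let $\|C_t\|_V$ be the norm of the integral operator on $L^2(V)$ with kernel $C_t$. Call $\phi$ *dispersive modulo $R$* if, for every compact $V$, $\|C_t\|_V\to0$ as $tR\to\infty$ in $G/R$. This condition is vacuous when $G/R$ is compact.

**Theorem B (duality in one step).** *Let $R$ be admissible.*

1. *$E$ is strictly dense in $\mathcal M(\mathcal K_R)$ if and only if $R=\operatorname{Rad}\phi$.*
2. *$E\subset\mathcal K_R$ if and only if $\phi$ is dispersive modulo $R$.*
3. *$E=\mathcal K_R$ if and only if both conditions hold.*

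*In particular, $E=\mathcal K(L^2G)\otimes B$ if and only if $\phi$ has trivial radical and is dispersive modulo $\{e\}$.*

The criterion depends only on $\phi$, not on $B$ or the action.

**Theorem C (Connes–Thom).** *Let $G$ be a connected, simply connected nilpotent Lie group, and let $\phi=e^{ic}$ with $c$ a normalized real polynomial 3-cocycle. This includes all tricharacters on $\mathbb R^n$. Then $R=\operatorname{Rad}\phi$ is connected, and*
$$E\cong\mathcal K(L^2(G/R))\otimes(B\rtimes R),\qquad K_i(E)\cong K_{i+\dim R}(B).$$

In §6 we define an enveloping C\*-algebra $C^*(A)$ using only the product, involution and topology of $A$. For associative $A$ it is the usual one.

**Theorem D.** *If $G$ is abelian and $\phi$ is an alternating tricharacter, then $C^*(A)\cong E$.*

For example, take $G=\mathbb R^3$ and $\phi=e^{i\theta\det}$ with $\theta\neq0$. This is the case arising from T-duality for $\mathbb T^3$-bundles in [BHM1]. Then
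$$C^*(A)\cong\mathcal K(L^2\mathbb R^3)\otimes B.$$
So the nonassociative algebra, without its dual action, determines $B$ up to stable isomorphism. Its K-theory, defined as $K_*(C^*(A))$, is $K_*(B)$ with no degree shift. At $\theta=0$ the same definition gives Connes' shift by 3.

Note that $E$, like $A$, depends on the cocycle $\phi$ and not only on its cohomology class.

### Sources of ideas

The algebra behind Theorem A combines the kernel calculations of [BHM2, HM] with Green's use of a cross-section [Gr]. The new points there are the generality and the passage to completions. Theorems B–D are, to my knowledge, new.

A finite-dimensional precursor of Theorem B is the classical fact that the left multiplications of the octonions generate $M_8(\mathbb R)$. Associative algebras of left star-multiplications also appear in physics [KS, §9]. Part 2 is analogous to the magnetic bottles of [AHS].

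## 2. The regular module

Put $a(x,z)=\beta_{xz}^{-1}(v(x,z))$. The first identity in (2) gives, for $b\in\mathcal M(B)$,
$$a(x,z)\,\beta_z^{-1}(b)=\beta_{xz}^{-1}(\beta_x(b))\,a(x,z).\tag{3}$$
Combining this with the second identity in (2) gives
$$a(x,yz)a(y,z)=\bar\phi(x,y,z)\,\beta_{xyz}^{-1}(v(x,y))\,a(xy,z)=\bar\phi(x,y,z)\,a(xy,z)\,\beta_z^{-1}(a(x,y)).\tag{4}$$

Define a representation $\pi$ of $\mathcal M(B)$ and unitaries $U_x$ on $\mathcal H$ by
$$(\pi(b)\xi)(z)=\beta_z^{-1}(b)\xi(z),\qquad (U_x\xi)(xz)=a(x,z)\xi(z).$$
By (3) and (4),
$$\begin{gathered}[\pi(b),M(h)]=0,\qquad U_x\pi(b)U_x^*=\pi(\beta_x(b)),\qquad U_xM(h)U_x^*=M(h(x^{-1}\cdot)),\\ U_xU_y=\pi(v(x,y))\,U_{xy}\,M(\bar\phi(x,y,\cdot)).\end{gathered}\tag{5}$$
We have $L(f)=\int\pi(f(x))U_x\,dx$, so $\|L(f)\|\le\|f\|_1$. Writing $(\operatorname{Op}(k)\xi)(w)=\int k(w,z)\xi(z)\,dz$, we also have
$$L(f)=\operatorname{Op}(k_f),\qquad k_f(w,z)=\Delta(z)^{-1}\beta_w^{-1}\big(f(wz^{-1})v(wz^{-1},z)\big).\tag{6}$$

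Right multiplication by $t\in G$ is the invertible Banach space isometry $S_t$ of $\mathcal H$ given by
$$(S_t\xi)(zt)=\Delta(t)^{-1/2}a(z,t)\,\beta_t^{-1}(\xi(z)).$$
Put $\gamma_t(T)=S_t^{-1}TS_t$. By (3) and (4),
$$\gamma_t(\pi(b))=\pi(b),\qquad\gamma_t(M(h))=M(h(\cdot\,t)),\qquad\gamma_t(U_x)=U_xM(\bar\phi(x,\cdot,t)).\tag{7}$$
The *bidual action* is $\gamma$, with twisting unitaries $M(\bar\phi(\cdot,s,t))$. For $\phi=1$, (7) is the usual bidual action.

## 3. Proof of Theorem A

**Coordinates.** Let $Y=G/R$. Choose a Borel section $p\mapsto s_p$ of $G\to Y$ that sends compact sets to relatively compact sets [Ma, Lemma 1.1]. Use coordinates $z=s_pt$ with $t\in R$. By uniqueness of right Haar measure on $R$,
$$\Delta(z)^{-1}dz=d\mu(p)\,\Delta_R(t)^{-1}dt$$
for a Radon measure $\mu$ on $Y$. Hence
$$(W\xi)(p,t)=\big(\Delta(s_pt)/\Delta_R(t)\big)^{1/2}a(s_p,t)^*\xi(s_pt)$$
defines a unitary $W:\mathcal H\to L^2(Y)\otimes L^2(R)\otimes B$. It turns $M(h)$, for $h\in L^\infty(Y)$, into $h\otimes1$.

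Let $\pi^R,U^R$ be the operators of §2 for the group $R$. They form the regular covariant representation of an ordinary twisted action. Their integrated form defines $D=B\rtimes_rR$, which acts nondegenerately. As usual, $\pi^R:B\to\mathcal M(D)$ is nondegenerate and $U^R:R\to U\mathcal M(D)$ is strictly Borel [PR].

Suppose $xs_p=s_qr$ with $r\in R$. Let $t\in R$ and $w=s_qrt$. Apply (4) to $(x,s_p,t)$ and to $(s_q,r,t)$. Since $\phi(\cdot,\cdot,t)=1$, we get
$$a(x,s_pt)a(s_p,t)=\beta_w^{-1}\big(v(x,s_p)v(s_q,r)^*\big)\,a(s_q,rt)\,a(r,t).$$
Using (3), it follows that for $b\in\mathcal M(B)$
$$(W\pi(b)U_xW^*\eta)(q)=j\,\pi^R(\theta_{x,p}(b))\,U^R_r\,\eta(p),\tag{8}$$
where
$$j=(\Delta(x)/\Delta_R(r))^{1/2},\qquad\theta_{x,p}(b)=\beta_{s_q}^{-1}\big(b\,v(x,s_p)v(s_q,r)^*\big).$$

Formula (8) also defines adjointable operators on the Hilbert $D$-module $L^2(Y)\otimes D$; here $j^{-2}$ is the Radon–Nikodym derivative $d\mu(xp)/d\mu(p)$. Thus, after conjugation by $W$, both $\pi(b)$ and $U_x$ are multipliers of $\mathcal K(L^2Y)\otimes D$. In this multiplier algebra, $\pi|_B$ is nondegenerate by dominated convergence, and $x\mapsto U_x$ is strictly Borel by Fubini's theorem. In particular each $WL(f)W^*$ is a multiplier.

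**Kernels.** Let $F:G\times Y\to B$ be bounded, Borel and compactly supported. Put
$$(T(F)\xi)(w)=\int\beta_w^{-1}\big(F(x,x^{-1}wR)\big)(U_x\xi)(w)\,dx,$$
so that $T(f\otimes h)=L(f)M(h)$. By the calculation giving (8), $WT(F)W^*$ is the integral operator on $Y$ with $D$-valued kernel
$$(q,p)\mapsto\int_R\pi^R(k(q,r,p))U_r^R\,dr,\qquad k(q,r,p)=j\,\theta_{x,p}(F(x,p)),\quad x=s_qrs_p^{-1}.$$
Consequently
$$\|T(F)\|^2\le\iint\Big(\int_R\|k(q,r,p)\|\,dr\Big)^2d\mu(q)\,d\mu(p).\tag{9}$$

The Borel bijection $(q,r,p)\mapsto(x,p)$ preserves relative compactness in both directions. It preserves the product measures formed with $\mu$ and right Haar measures. Also, each $\theta_{x,p}$ is a surjective isometry of $B$. Therefore $F\mapsto k$ is a bijection onto the bounded, Borel, compactly supported functions $Y\times R\times Y\to B$. For supports in a fixed compact set, $\|F\|_2$ and $\|k\|_2$ are comparable, and by (9) they dominate $\|T(F)\|$ up to a constant.

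We may now approximate in $L^2$, keeping supports in a fixed compact set. Approximating $F$ by sums of functions $f\otimes h$ with $h\in C_c(Y)$ shows that the closure of $\{T(F)\}$ is $\mathcal K_R$. Approximating $k$ by sums of elementary tensors shows that the same closure is $W^*(\mathcal K(L^2Y)\otimes D)W$. This proves the first assertion. For $R=\{e\}$, the unitary $W$ is multiplication by $\Delta^{1/2}$, so $\mathcal K_{\{e\}}=\mathcal K(L^2G)\otimes B$.

**The bidual action.** Define unitaries by $(\Theta_t\xi)(z)=\Delta(t)^{1/2}\beta_t(a(z,t))^*\xi(zt)$. Then $S_t^{-1}=\Theta_t(1\otimes\beta_t)$, so $\gamma_t=\operatorname{Ad}\Theta_t\circ(\mathrm{id}\otimes\beta_t)$. The operator
$$\Theta_s\,(\mathrm{id}\otimes\beta_s)(\Theta_t)\,(1\otimes v(s,t))\,\Theta_{st}^*$$
is multiplication by the function
$$z\mapsto\beta_s(a(z,s))^*\,v(s,t)\,\beta_{st}\big(a(zs,t)^*a(z,st)\big).$$
By (4) and (3), the last factor equals $\bar\phi(z,s,t)v(s,t)^*\beta_s(a(z,s))$. So the function is $\bar\phi(\cdot,s,t)$, which proves the exterior equivalence. ∎

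**Comparison with [BHM2].** For abelian $G$, a partial Fourier transform turns the product of $A\rtimes\hat G$ into
$$(F\cdot F')(x,z)=\int F(y,y^{-1}xz)\,\beta_y(F'(y^{-1}x,z))\,v(y,y^{-1}x)\,dy.$$
By (5), $T(F)T(F')$ corresponds to the same integral with the extra factor $\bar\phi(y,y^{-1}x,z)$. This is the modified product of [HM]. Omitting that factor amounts to inserting $\phi(wu^{-1},uz^{-1},z)$ in the composition of kernels. This recovers the isomorphism of [BHM2, Theorem 7.1], up to the convention $\phi\leftrightarrow\bar\phi$.

## 4. Proof of Theorem B

### Part 1: sufficiency

Assume $R=\operatorname{Rad}\phi$. Let $\bar E$ be the strict closure of $E$ in $\mathcal M(\mathcal K_R)$; it is a C\*-subalgebra. Since $\mathcal K_R$ is separable, it has a strictly positive element $d$. On bounded sets the strict topology is separable and is given by the norm $\|T\|_d=\|Td\|+\|dT\|$.

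The map $x\mapsto U_x$ is Borel into a separable metric space. So there is a conull set $G_0$ on which it takes values in its essential range. For $x\in G_0$, choose sets $Z_n$ of finite positive measure such that $\|U_y-U_x\|_d<1/n$ for $y\in Z_n$. Then, for $b\in B$,
$$L\big(b\,1_{Z_n}/|Z_n|\big)\longrightarrow\pi(b)U_x\quad\text{strictly}.$$
By nondegeneracy, $\pi(b)U_x\in\bar E$ for all $b\in\mathcal M(B)$. Hence $\bar E$ contains $U_x$ for $x\in G_0$, and it contains $\pi(\mathcal M(B))$.

Consider
$$N=\{h\in L^\infty(G/R):M(h)\in\bar E\}.$$
This is a unital C\*-algebra. Bounded strong convergence in $L^\infty(Y)$ implies strict convergence in $\mathcal M(\mathcal K(L^2Y)\otimes D)$. So $N$ is a von Neumann algebra, by Kaplansky's density theorem. By (5), it has two further properties:

- It is invariant under left translation by $G_0\cup G_0^{-1}$. This set generates $G$, so $N$ is invariant under all left translations.
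- It contains $\phi(x,y,\cdot)$ whenever $x,y,xy\in G_0$, hence for almost every $(x,y)$.

By a theorem of Takesaki and Tatsuuma [TT], every left-invariant von Neumann subalgebra of $L^\infty(G)$ has the form $L^\infty(G/R')$ for a closed subgroup $R'$. For $N$, the second property gives $R'\subset\operatorname{Rad}\phi=R$. Thus $N=L^\infty(G/R)$. It follows that $\mathcal K_R\subset\bar E$, and so $\bar E=\mathcal M(\mathcal K_R)$.

### Part 1: necessity

Let $t\in\operatorname{Rad}\phi$. By (1),
$$\phi(x,yz,t)\phi(y,z,t)=\phi(xy,z,t)\quad\text{for a.e. }(x,y,z).$$
Fix $z=z_0$ for which this holds for almost every $(x,y)$, and put $\psi_t=C_t(\cdot,z_0)$. Then
$$\phi(x,z,t)=\psi_t(xz)/\psi_t(z)\quad\text{for a.e. }(x,z).\tag{10}$$
By (7), the \*-automorphism $\operatorname{Ad}M(\psi_t)\circ\gamma_t$ fixes $\pi(B)$ and almost every $U_x$. It is conjugation by a bounded invertible map of $\mathcal H$, so it commutes with strong integrals and strong limits. Hence it fixes $E$ pointwise.

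Strict limits in $\mathcal M(\mathcal K_R)$ are strong limits on $\mathcal H=\mathcal K_R\mathcal H$. So if $E$ is strictly dense, the automorphism fixes $M(h)$ for every $h\in C_0(G/R)$. By (7), $h(ztR)=h(zR)$ for all $z$ and all such $h$. Therefore $t\in R$.

### Part 2

Since $\|L(f)\|\le\|f\|_1$, it suffices to consider bounded $f$ supported in a compact set $\Sigma$.

**Step 1: localization.** We claim that $L(f)\in\mathcal K_R$ if and only if
$$\|L(f)M(1_{Vt})\|\to0\quad\text{as }tR\to\infty,\text{ for every compact }V\subset G.\tag{11}$$

If $h\in C_c(Y)$, then $M(h)M(1_{Vt})=0$ for $tR\notin V^{-1}\operatorname{supp}h$. By approximation, every element of $\mathcal K_R$ has the decay property (11).

Conversely, assume (11). Let $V_0$ be a compact symmetric neighbourhood of $e$, and put $V=V_0^2$. Choose a maximal family $(t_i)$ such that the sets $V_0t_i$ are disjoint. The sets $Vt_i$ form a locally finite cover of $G$. Choose a Borel partition $G=\bigsqcup P_i$ with $P_i\subset Vt_i$.

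If $w\in\Sigma Vt_i$, then $V_0t_i\subset V_0V\Sigma^{-1}w$. Comparing right Haar measures shows that each $w$ lies in at most $m$ of the sets $\Sigma Vt_i$, where $m$ is independent of $w$.

Given $\varepsilon>0$, choose a compact $Q\subset Y$ such that $\|L(f)M(1_{Vt})\|\le\varepsilon$ whenever $tR\notin Q$. Choose $h\in C_c(Y)$ with $0\le h\le1$ and $h=1$ on $VQ$.

For bounded, compactly supported $\xi$, put $\xi_i=1_{P_i}(1-h)\xi$. This vanishes unless $t_iR\notin Q$, and $L(f)\xi_i$ is supported in $\Sigma Vt_i$. Apply pointwise the inequality $(\sum_1^mb_i)^*(\sum_1^mb_i)\le m\sum_1^mb_i^*b_i$. For $\eta=L(f)M(1-h)\xi$ it gives
$$\langle\eta,\eta\rangle\le m\sum_i\langle L(f)\xi_i,L(f)\xi_i\rangle\le m\varepsilon^2\sum_i\langle\xi_i,\xi_i\rangle\le m\varepsilon^2\langle\xi,\xi\rangle.$$
Thus $\|L(f)-L(f)M(h)\|\le\sqrt m\,\varepsilon$. This proves the claim.

**Step 2: reduction to scalar kernels.** Put $k_{f,V}(w,z)=k_f(w,z)1_V(z)$, which lies in the Bochner space $L^2(G\times G,B)$. Applying the isometry $\gamma_t$ and using (7), we get
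$$\|L(f)M(1_{Vt})\|=\|\operatorname{Op}(k_{f,V}\bar C_t)\|.\tag{12}$$
Consider the space of scalar kernels
$$\mathcal N=\{k\in L^2(G\times G):\|\operatorname{Op}(k\bar C_t)\|\to0\text{ as }tR\to\infty\}.$$
It is closed, because $\|\operatorname{Op}(k\bar C_t)\|\le\|k\|_2$. It is invariant under multiplication by bounded functions of either variable. Its orthogonal projection therefore commutes with $L^\infty(G\times G)$, so $\mathcal N=L^2(\Omega)$ for a Borel set $\Omega$. Dispersiveness says that $1_{V\times V}\in\mathcal N$ for all compact $V$. It is thus equivalent to $\Omega$ being conull.

Suppose $\Omega$ is conull. The bound $\|\operatorname{Op}(k\bar C_t)\|\le\|k\|_2$ also holds for $B$-valued kernels. Approximating $k_{f,V}$ in $L^2$ by finite sums $\sum k_i\otimes b_i$ shows that (12) tends to zero. By Step 1, $E\subset\mathcal K_R$.

Conversely, suppose $E\subset\mathcal K_R$, so that (12) tends to zero. For each state $\omega$ of $B$, applying the contraction $\mathrm{id}\otimes\omega$ gives $\omega\circ k_{f,V}\in\mathcal N$. Take $f=b1_\Sigma$ with $b\ne0$. By (6), $k_{f,V}(w,z)\neq0$ whenever $wz^{-1}\in\Sigma$ and $z\in V$. Let $\omega$ run through a countable separating family of states, and let $\Sigma$ and $V$ run through a compact exhaustion of $G$. The sets where these countably many elements of $\mathcal N$ are nonzero cover $G\times G$. Hence $\Omega$ is conull.

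### Part 3

If $E=\mathcal K_R$, then Parts 1 and 2 give both conditions. Conversely, the conditions make $E$ a strictly dense closed subspace of $\mathcal K_R$. By Cohen factorization, every bounded functional on $\mathcal K_R$ is strictly continuous. The Hahn–Banach theorem gives $E=\mathcal K_R$. ∎

## 5. Applications

### Proof of Theorem C

Use exponential coordinates, in which the group law is polynomial and Haar measure is Lebesgue measure. Write $c_t=c(\cdot,\cdot,t)$. By continuity and normalization, $R=\{t:c_t=0\}$. The span $P$ of the polynomials $c_t$ is finite-dimensional. The additive form of (1) reads
$$c_{gt}(x,y)=c_g(x,y)+c_t(x,yg)+c_t(y,g)-c_t(xy,g).$$
Since $c_e=0$, this shows that $g\cdot c_t=c_{gt}$ extends to an affine action of $G$ on $P$. The associated linear representation on $P\oplus\mathbb R$ has polynomial matrix coefficients, so it is unipotent.

Unipotent representations of connected, simply connected nilpotent Lie groups have connected stabilizers and closed orbits [CG, §3.1]. Hence $R$ is connected, and $tR\mapsto c_t$ is a homeomorphism of $G/R$ onto a closed subset of $P$. In particular, $c_t\to\infty$ in $P$ as $tR\to\infty$.

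For $\sigma\in P$, put $\tilde\sigma(w,z)=\sigma(wz^{-1},z)$ and
$$\square\sigma(w,w',z,z')=\tilde\sigma(w,z)-\tilde\sigma(w,z')-\tilde\sigma(w',z)+\tilde\sigma(w',z').$$
Normalization gives $\square\sigma(w,z,z,e)=\tilde\sigma(w,z)$, so the linear map $\square$ is injective on $P$. Thus the polynomials $\square c_t$ have bounded degree, zero constant term, and coefficient norm tending to infinity as $tR\to\infty$.

For a cube $V$, bounding the operator norm by the Schatten 4-norm gives
$$\|C_t\|_V^4\le\int_{V^4}e^{i\square c_t}.$$
We use the following van der Corput estimate [SW, Proposition 2.1]. For a real polynomial $Q$ of degree at most $d$ without constant term, the integral of $e^{iQ}$ over a fixed cube is $O(\|Q\|^{-1/d})$, where $\|Q\|$ is the coefficient norm. It follows that $\phi$ is dispersive modulo $R$. Theorems A and B now give the formula for $E$.

The group $R$ is simply connected and nilpotent, so its full and reduced twisted crossed products agree. By Packer–Raeburn stabilization [PR, Theorem 3.4], $B\rtimes R$ is stably isomorphic to an untwisted crossed product of $B\otimes\mathcal K$ by $R$. This is an iterated crossed product by $\dim R$ copies of $\mathbb R$. Apply Connes' isomorphism $K_i(B'\rtimes\mathbb R)\cong K_{i+1}(B')$ [C] that many times. ∎

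### Compact groups

Here there is a sufficient condition that depends only on the cohomology class.

**Corollary 1.** *Let $G$ be a compact Lie group. If $[\phi]$ restricts nontrivially to every subgroup of prime order, then $E=\mathcal K(L^2G)\otimes B$.*

*Proof.* By Theorem B, it suffices to show that the radical is trivial. Otherwise, being a closed subgroup, it contains a subgroup $Z$ of prime order.

For $s,t\in Z$, substitute (10) into (1) at $(x,y,s,t)$. This shows that the ratio of $\phi(y,s,t)$ to $\psi_s(y)\psi_t(ys)/\psi_{st}(y)$ is almost everywhere invariant under left translation of $y$. So this ratio is almost everywhere a constant $\kappa(s,t)$. Now (1) at $(y,r,s,t)$, for almost any $y$, gives
$$\phi(r,s,t)=\frac{\kappa(s,t)\kappa(r,st)}{\kappa(r,s)\kappa(rs,t)}\qquad(r,s,t\in Z).$$
Thus $\phi|_Z$ is a coboundary, a contradiction. ∎

By contrast, on an infinite discrete group no cocycle is dispersive modulo $\{e\}$, as one sees by taking $V=\{e\}$. There the second crossed product is always needed.

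### Twisted kernels have no operator norm completion

Dispersiveness also shows why the norm-closed statements above concern associative algebras of operators.

**Proposition 2.** *Let $\phi\ne1$ be an alternating tricharacter on $\mathbb R^n$. The twisted product of Hilbert–Schmidt kernels from [BHM1, BHM2],*
$$(k\star k')(w,z)=\int\phi(w,u,z)k(w,u)k'(u,z)\,du,$$
*is unbounded for the operator norm.*

*Proof.* Suppose it is bounded, with constant $\Lambda$. Here $\phi(w,u,z)=C_z(w,u)$. Take $k'(u,z)=\xi(u)\eta(z)$, where $\xi,\eta$ are unit vectors and $\eta\ge0$. Then
$$\operatorname{Op}(k\star k')\eta=\int\eta(z)^2\operatorname{Op}(C_zk)\xi\,dz.$$
Letting $\eta$ concentrate at $t$ gives $\|\operatorname{Op}(C_tk)\|\le\Lambda\|\operatorname{Op}(k)\|$. With $k=1_{V\times V}\bar C_t$, this says $|V|\le\Lambda\|C_t\|_V$ for all $t$. But $\mathbb R^n/\operatorname{Rad}\phi$ is noncompact, so this contradicts the dispersiveness proved above. ∎

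## 6. The algebra $E$ is intrinsic

Let $A$ be any Banach space with a bounded bilinear product and a bounded conjugate-linear involution. Let $\mathfrak F=\bigoplus_{k\ge1}A^{\otimes k}$ be its algebraic tensor algebra, with involution
$$(f_1\otimes\dots\otimes f_k)^*=f_k^*\otimes\dots\otimes f_1^*.$$
Left multiplication extends to a homomorphism $\lambda$ from $\mathfrak F$ to the bounded operators on $A$. Put
$$\|T\|_A=\max(\|\lambda(T)\|,\|\lambda(T^*)\|).$$

Define $C^*(A)$ to be the Hausdorff completion of $\mathfrak F$ in the supremum of all $\|\cdot\|_A$-continuous C\*-seminorms. Each such seminorm is at most $\|\cdot\|_A$, by submultiplicativity. The construction is invariant under bicontinuous \*-isomorphisms of $A$. For an associative Banach \*-algebra with a bounded approximate identity, it gives the usual enveloping C\*-algebra.

### Proof of Theorem D

The involution on $A$ is $f^*(x)=v(x,x^{-1})^*\beta_x(f(x^{-1}))^*$. Since $\phi(x^{-1},x,\cdot)=1$, (5) gives $U_x^*=\pi(v(x^{-1},x))^*U_{x^{-1}}$, and hence $L(f)^*=L(f^*)$. So $L$ extends to a \*-homomorphism $\mathfrak F\to E$ with dense range. Under our identification, $L(T)$ and $\lambda(T)$ agree on $L^1(G,B)\cap L^2(G,B)$. We must show that $\|L(\cdot)\|$ is the largest continuous C\*-seminorm.

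*It is continuous.* Let $X=T^*T$, and let $\xi\in\mathcal H$ be bounded, compactly supported and of norm one. Repeated use of the Cauchy–Schwarz inequality gives, for $n$ a power of 2,
$$\|L(X)\xi\|^{2n}\le\|\langle\xi,L(X)^{2n}\xi\rangle\|\le\|\xi\|_\infty\|\xi\|_1\|\lambda(X)\|^{2n}.$$
Taking roots and letting $n\to\infty$, we get $\|L(T)\|^2\le\|\lambda(X)\|\le\|T\|_A^2$.

*It is the largest.* We follow Hulanicki's growth argument [H]. Let $\rho$ be a continuous C\*-seminorm. By density, we may assume that $T$ is a sum of tensor products of bounded, compactly supported functions. Then $L(X)$, with $X=T^*T$, has a bounded kernel $k$ supported in $\{wz^{-1}\in V\}$ for some compact $V$. For $n\geq 2$, the kernel of $L(X)^n$ is
$$k_n(w,z)=\langle k(w,\cdot)^*,L(X)^{n-2}k(\cdot,z)\rangle.$$
It is supported in $\{wz^{-1}\in V^n\}$ and bounded by a constant times $\|L(X)\|^{n-2}$. Since $X^n$ is self-adjoint,
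$$\rho(T)^{2n}=\rho(X^n)\le\|\lambda(X^n)\|\le\mathrm{const}\cdot|V^n|\,\|L(X)\|^{n-2}.$$
Locally compact abelian groups have polynomial growth. Taking $n$-th roots therefore gives $\rho(T)\le\|L(T)\|$. ∎

### All modules are regular

For general $G$ and $\phi$, the algebra $E$ has a universal property. By a *module* we mean a separable Hilbert space carrying:

- a nondegenerate representation $\pi'$ of $B$;
- a spectral measure $M'$ on $G$;
- a strongly Borel family of unitaries $U'_x$,

which together satisfy (5). This is the covariant form of a Hilbert space module in the tensor category of [BHM2], with grading $M'$. Put $L'(f)=\int\pi'(f(x))U'_x\,dx$.

**Proposition 3.** *For every module, $(L',M')$ is unitarily equivalent to $(L\otimes1,M\otimes1)$ on $\mathcal H\otimes_\sigma H_0$, for some representation $\sigma$ of $B$ on a Hilbert space $H_0$. In particular, $L(f)\mapsto L'(f)$ extends to a representation of $E$. If $\operatorname{Rad}\phi=\{e\}$, every bounded operator between modules that intertwines the operators $L'(f)$ and their adjoints also intertwines the gradings.*

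*Proof.* We adapt Mackey's imprimitivity argument. By (5), the measure class and multiplicity of $M'$ are translation invariant. So we may assume that the module is $L^2(G,H_0)$, with $M'$ acting by multiplication.

Then $\pi'=\int^\oplus\pi_z\,dz$, and $(U_x'\xi)(xz)=a'(x,z)\xi(z)$ almost everywhere, for a jointly Borel unitary-valued function $a'$. Almost everywhere, (5) becomes
$$a'(x,z)\pi_z(b)=\pi_{xz}(\beta_x(b))a'(x,z),$$
$$a'(x,yz)a'(y,z)=\bar\phi(x,y,z)\,\pi_{xyz}(v(x,y))\,a'(xy,z).$$
Fix $z_0$ such that $\pi_{z_0}$ is nondegenerate and these identities hold at $z=z_0$ for almost all $x,y$ and all $b$. Conjugate by the decomposable unitary $yz_0\mapsto a'(y,z_0)$. This replaces $\pi_{yz_0}$ by $\pi_{z_0}\circ\beta_y^{-1}$, and $a'(x,yz_0)$ by $\bar\phi(x,y,z_0)\pi_{z_0}(a(x,y))$.

So $z_0$ and $\pi_{z_0}$ determine $(L',M')$ up to equivalence. The regular module induced from $\sigma=\pi_{z_0}\circ\beta_{z_0}$ has the same $\pi_{z_0}$ and satisfies the identities everywhere. This proves the equivalence.

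The last assertion follows from Theorem B(1), since strict convergence in $\mathcal M(\mathcal K_{\{e\}})$ implies strong convergence on every $\mathcal H\otimes_\sigma H_0$. ∎
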